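\documentclass[english]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sM}{\mathcal{M}}
\newcommand{\sV}{\mathcal{V}}
\newcommand{\ddb}{i\partial\bar\partial}
\newcommand{\reg}{\mathrm{reg}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\codim}{codim}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\title{Demailly's integrability theorem beyond log canonical singularities}
\author{Claude}
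\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cao and H\"oring showed that a pseudoeffective $\Q$-Cartier subsheaf of rank one of the reflexive $p$-forms on a compact K\"ahler space with klt singularities defines a foliation. We remove the $\Q$-Cartier hypothesis, and we allow log canonical singularities in codimension $p+1$ and arbitrary normal singularities in codimension at least $p+2$. The bound $p+2$ is optimal. In particular, integrability holds for every $p$ on every normal compact K\"ahler space with isolated singularities. We also show that it fails for rational singularities.
\end{abstract}

\maketitle

\section{Introduction}

Let $Y$ be a normal compact K\"ahler space of dimension $n$, let $\sA$ be a reflexive sheaf of rank one, and let $1\leq p\leq n-1$. A non-zero section
$$
u\in H^0(Y,(\Omega^p_Y\otimes\sA^\star)^{\star\star})
$$
defines a distribution $S_u\subset T_Y$, formed by the vector fields $\xi$ with $i_\xi u=0$. If $Y$ is smooth and $\sA$ is trivial, then $u$ is closed, so $S_u$ is a foliation. Demailly \cite{Dem02} discovered that it is enough for $\sA$ to be pseudoeffective. Cao and H\"oring carried this over to a class of singular spaces:

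\begin{thm}[{\cite[Thm.~1.2]{CH24}}]\label{thm-CH}
If $Y$ has klt singularities and some reflexive power $\sA^{[m]}$ is a pseudoeffective line bundle, then $S_u$ is integrable.
\end{thm}

For $p=1$ they obtain the same conclusion on lc spaces \cite[Prop.~1.4]{CH24}; the underlying statement on logarithmic $1$-forms is due to Touzet \cite[Thm.~5]{Tou16}.

We show that the singularities of $Y$ only matter up to codimension $p+1$, and that $\sA$ need not be $\Q$-Cartier. We call $\sA$ \emph{pseudoeffective} if the line bundle $\sA|_{Y_\reg}$ has a singular metric with positive curvature current; nothing is required at the singular points. Our main theorem is the following.

\begin{thm}\label{thm-main}
Let $Y$ be a normal compact K\"ahler space which is klt in codimension $p$ and lc in codimension $p+1$. Let $\sA$ be a reflexive sheaf of rank one, and let $h$ be a singular metric on $\sA|_{Y_\reg}$ with $i\Theta_h\geq 0$. Then every non-zero section
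$$
u\in H^0(Y,(\Omega^p_Y\otimes\sA^\star)^{\star\star})
$$
satisfies $D'_{h^\star}u=0$ and $\Theta_h\wedge u=0$ on $Y_\reg$. In particular $S_u$ is integrable.
\end{thm}

The singularities in codimension at least $p+2$ are arbitrary. The klt and lc conditions may be achieved with the help of a local boundary (cf.\ Section \ref{sec-notation}), so $K_Y$ need not be $\Q$-Cartier either. Here are three consequences.

\begin{cor}\label{cor-main}
Let $Y$ be a normal compact K\"ahler space, let $\sA$ be pseudoeffective and let $u$ be as above.
\begin{enumerate}
\item If $Y$ has isolated singularities, or more generally is klt outside a finite set, then $S_u$ is integrable for every $p$.
\item If $Y$ is lc in codimension two, and $p=1$ or $\dim Y=3$, then $S_u$ is integrable.
\end{enumerate}
\end{cor}

\begin{cor}\label{cor-contact}
Let $Y$ be a normal compact K\"ahler space of dimension at least three which is lc in codimension two. If $Y_\reg$ has a contact structure, then $K_Y$ is not pseudoeffective.
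\end{cor}

Corollary \ref{cor-contact} is due to Demailly \cite{Dem02} for manifolds. \'Smiech \cite[Prop.~3.1]{Smi22} deduced it from Theorem \ref{thm-CH} for his projective contact varieties, which are klt.

The codimension in which arbitrary singularities are allowed cannot be lowered, and klt cannot be replaced by rational:

\begin{thm}\label{thm-examples}
Let $p\geq 1$ and $n\geq p+2$. In each of the following cases there exist a normal projective variety $Y$ of dimension $n$, a sheaf $\sA$ and a twisted $p$-form $u$ such that $S_u$ is not integrable:
\begin{enumerate}
\item $Y$ is smooth in codimension $p$, and $\sA=\sO_Y$;
\item $Y$ has rational singularities, and $\sA^{[4]}\simeq\sO_Y$.
\end{enumerate}
\end{thm}

As in \cite{CH24}, we work on a log resolution $\pi\colon X\to Y$ with the saturation $L$ of $\sA$ in $\Omega^p_X(\log E)$. Two points require a new argument. First, there is no pull-back of $h$ if $\sA$ is not $\Q$-Cartier. We prove that $h$ nevertheless extends to a semipositive metric on $L$ as soon as $Y$ is lc in codimension $p+1$ (Theorem \ref{thm-extension}). The algebraic part of the proof follows the strategy of Graf \cite{Gra15}, who extended sections of $\sA^{[m]}$ on projective lc pairs by means of a negativity lemma and dlt models. For untwisted forms, the bound $p+2$ is familiar from the extension theorem of Flenner \cite{Fle88}; see also \cite{Gra19,Par23}.

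Second, we have no control on the singularities of this metric along the divisors over the non-klt locus, so the criterion \cite[Prop.~3.3]{CH24} is not available. We therefore carry out Demailly's integration by parts against the degenerate form $\pi^\star\omega_Y$, whose powers absorb the poles of $u$ along divisors with small image. If $Y$ is projective and klt in codimension $p+1$ and $\sA$ is $\Q$-Cartier, one could instead reduce to \cite{CH24} by hyperplane sections. No such reduction exists for K\"ahler spaces.

Theorem \ref{thm-examples} does not decide whether the klt condition is needed.

\begin{question}\label{question}
Does Theorem \ref{thm-main} hold if $Y$ is only lc in codimension $p+1$?
\end{question}

For $p=1$ the answer is yes, since normal spaces are smooth in codimension one. We do not settle the question for $p\geq 2$. Theorem \ref{thm-extension} reduces it to \cite[Question~1.3]{CH24}, which concerns snc pairs. In the effective case we do obtain integrability under this hypothesis:

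\begin{proposition}\label{prop-effective}
Let $Y$ be a normal compact K\"ahler space which is lc in codimension $p+1$. If $H^0(Y,\sA^{[m]})\neq 0$ for some $m\geq1$, then $S_u$ is integrable.
\end{proposition}

\section{Notation and terminology}\label{sec-notation}

We follow \cite{KM98} for singularities of pairs and \cite{Dem12} for singular metrics. Normal spaces are irreducible, and square brackets denote reflexive hulls. A reflexive sheaf of rank one is $\Q$-Cartier if locally one of its reflexive powers is invertible.

A normal complex space $Y$ is \emph{klt} (resp.\ \emph{lc}) \emph{in codimension $k$} if there is a closed analytic subset $Z$ of codimension at least $k+1$ with the following property: every point of $Y\setminus Z$ has a neighbourhood $U$ carrying an effective $\Q$-divisor $\Delta$ such that $(U,\Delta)$ is klt (resp.\ lc).

A \emph{log resolution} $\pi\colon X\to Y$ is a composition of blow-ups with centres over the singular locus such that $X$ is smooth and $E=\pi^{-1}(Y\setminus Y_\reg)$ is an snc divisor. In statements that are local on $Y$ we tacitly shrink $Y$ to a relatively compact Stein open subset. Then resolutions exist, compositions of projective morphisms are projective, and the divisors under consideration have finitely many components.

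A \emph{semipositive metric} on $\sA$ is a singular metric $h$ on $\sA|_{Y_\reg}$ whose weights $\varphi=-\log|e|^2_h$ are plurisubharmonic (psh), where $e$ is a local generator. Such a metric exists if some $\sA^{[m]}$ is a pseudoeffective line bundle or has a non-zero section. For a $(k,0)$-form $v=\alpha\otimes e^\star$ with values in $\sA^\star$ we set
$$
\{v,v\}=i^{k^2}e^{\varphi}\alpha\wedge\bar\alpha,\qquad D'_{h^\star}v=(\partial\alpha+\partial\varphi\wedge\alpha)\otimes e^\star .
$$
If $v$ is holomorphic, then $D'_{h^\star}v$ has locally integrable coefficients.

Lelong numbers are normalised by $\nu(\log|z_1|^2,0)=1$. We use Siu's theorems on Lelong numbers, and Skoda's lemma that $e^{-\varphi}$ is integrable near $x$ if $\nu(\varphi,x)<1$ \cite{Dem12}. We also need the following results.

\begin{itemize}
\item[(A)] On a normal space with rational singularities, for instance a klt space, every reflexive form extends holomorphically to any resolution \cite[Cor.~1.8]{KS21}, \cite[Thm.~5.22]{KM98}.
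\item[(B)] (Bogomolov--Sommese) Let $F$ be a projective manifold and $E_F$ an snc divisor. If a big line bundle has a non-zero morphism to $\Omega^j_F(\log E_F)$, then $j=\dim F$ \cite[Cor.~6.9]{EV92}.
\item[(C)] Let $(Y,\Delta)$ be an analytic lc pair and $y\in Y$. After shrinking $Y$ around $y$, there is a projective bimeromorphic morphism $\rho\colon W\to Y$, with $W$ normal and $\Q$-factorial over a compact neighbourhood of $y$, such that $(W,B+\Delta')$ is dlt and $K_W+B+\Delta'=\rho^\star(K_Y+\Delta)$. Here $B$ is the sum of the exceptional prime divisors and $\Delta'$ is the strict transform of $\Delta$ \cite[Thm.~1.21]{Fuj22}.
\item[(D)] (Nadel) Let $X$ be a weakly pseudoconvex K\"ahler manifold, and let $(G,g)$ be a line bundle with a singular metric whose curvature dominates a K\"ahler form. Then $H^1(X,K_X\otimes G\otimes\mathcal I(g))=0$ \cite[Thm.~5.11]{Dem12}.
\item[(E)] A psh function on the regular locus of a normal space extends to a psh function on the whole space. In particular it is bounded above near every singular point \cite{GR56}.
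\end{itemize}

\section{Logarithmic forms of finite mass}

The following criterion refines the computation of \cite{Dem02}. Auxiliary weights like $e^{\epsilon\psi}$ below are a standard device; they are used for instance in \cite{LMPQZ26} to bound the numerical dimension of $L$.

\begin{proposition}\label{prop-stokes}
Let $X$ be a compact complex manifold of dimension $n$, and let $E=\sum E_i$ be an snc divisor with canonical sections $s_i$. Let $\omega$ be a smooth closed $(1,1)$-form on $X$ which is positive on $X\setminus E$. Assume that there are smooth metrics on the $\sO_X(E_i)$ and numbers $a_i>0$ such that
$$
\psi:=\sum a_i\log|s_i|^2\leq 0,\qquad \ddb\psi\geq-\omega\ \text{ on } X\setminus E .
$$
Let $(L,h)$ be a line bundle on $X$ with a semipositive singular metric, and let $u\in H^0(X,\Omega^p_X(\log E)\otimes L^\star)$. If
\begin{equation}\label{eq-mass}
\int_{X\setminus E}\{u,u\}\wedge\omega^{n-p}<+\infty,
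\end{equation}
then $D'_{h^\star}u=0$ on $X\setminus E$.
\end{proposition}

\begin{proof}
Set $q=n-p$, and $v_\epsilon=D'_{h^\star}u+\epsilon\,\partial\psi\wedge u$ for $\epsilon>0$.

\emph{Step 1.} We claim that every non-negative $\chi\in C^\infty_c(X\setminus E)$ satisfies
\begin{multline}\label{eq-basic}
\int\chi e^{\epsilon\psi}\{v_\epsilon,v_\epsilon\}\wedge\omega^{q-1}\\
\leq\epsilon\int\chi e^{\epsilon\psi}\{u,u\}\wedge\omega^{q}+\int e^{\epsilon\psi}\,\ddb\chi\wedge\{u,u\}\wedge\omega^{q-1}.
\end{multline}
Both sides are linear in $\chi$, so we may assume that $\chi$ is supported in a small ball. There $u$ is given by a holomorphic $p$-form $\alpha$, and $h$ by a psh weight $\varphi$.

For a smooth real function $\Phi$, put $\beta=\partial\alpha+\partial\Phi\wedge\alpha$. Then $\bar\partial(e^\Phi\alpha\wedge\bar\alpha)=(-1)^pe^\Phi\alpha\wedge\bar\beta$, and hence
$$
\ddb\big(e^\Phi i^{p^2}\alpha\wedge\bar\alpha\big)=e^\Phi i^{(p+1)^2}\beta\wedge\bar\beta+e^\Phi\,\ddb\Phi\wedge i^{p^2}\alpha\wedge\bar\alpha .
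$$
Take $\Phi=\varphi_j+\epsilon\psi$, where the $\varphi_j$ are regularisations of $\varphi$ by convolution, so that $\ddb\Phi\geq-\epsilon\omega$. Multiplying by $\chi\omega^{q-1}$ and integrating by parts gives \eqref{eq-basic} with $\varphi_j$ in place of $\varphi$.

The functions $e^{\varphi_j}$ decrease to $e^\varphi$, so the right-hand side converges. Moreover $\partial\varphi_j\to\partial\varphi$ in $L^1_{\rm loc}$, hence almost everywhere along a subsequence. The claim follows from Fatou's lemma.

\emph{Step 2.} Let $\Xi\colon\mathbb R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,-2]$ and to $1$ on $[-1,+\infty)$. We apply \eqref{eq-basic} to $\chi_N=\Xi(\psi/N)$, for which
$$
\ddb\chi_N=N^{-2}\,\Xi''(\psi/N)\, i\partial\psi\wedge\bar\partial\psi+N^{-1}\,\Xi'(\psi/N)\,\ddb\psi .
$$
Consider a small chart in which $E=\{z_1\cdots z_k=0\}$. In the frame $dz_1/z_1,\dots,dz_k/z_k$, $dz_{k+1},\dots,dz_n$, the forms $\omega$, $\partial\psi$ and $\ddb\psi$ have bounded coefficients. So does $\{u,u\}$, because the weights of $h$ are bounded above. Thus the last integrand in \eqref{eq-basic} is bounded by
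$$
\frac CN\prod_{i\leq k}|z_i|^{2\epsilon a_i-2}
$$
times the Lebesgue measure. For fixed $\epsilon>0$ its integral tends to zero as $N\to\infty$. By Fatou's lemma and $\psi\leq0$ we get
$$
\int_{X\setminus E}e^{\epsilon\psi}\{v_\epsilon,v_\epsilon\}\wedge\omega^{q-1}\leq\epsilon\int_{X\setminus E}\{u,u\}\wedge\omega^q .
$$
Now let $\epsilon\to0$. By \eqref{eq-mass} and Fatou's lemma, the integral of $\{D'_{h^\star}u,D'_{h^\star}u\}\wedge\omega^{q-1}$ is zero. Since $\omega>0$ on $X\setminus E$, the proposition follows.
\end{proof}

\section{Lifting metrics to the resolution}

In this section $Y$ is a normal complex space of dimension $n$, not necessarily compact, and $\sA\subset\Omega^{[p]}_Y$ is a saturated subsheaf of rank one. Its \emph{saturation} in a sheaf of logarithmic $p$-forms on a bimeromorphic model is the saturated subsheaf that agrees with $\sA$ at general points. On a smooth model this is a line bundle.

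\begin{thm}\label{thm-extension}
Assume that $Y$ is lc in codimension $p+1$. Let $\pi\colon X\to Y$ be a log resolution, and let $L\subset\Omega^p_X(\log E)$ be the saturation of $\sA$. Then every semipositive metric on $\sA|_{Y_\reg}=L|_{X\setminus E}$ extends to a semipositive singular metric on $L$.
\end{thm}

We first treat sections of $\sA^{[m]}$. Let $\sigma$ be a non-zero meromorphic section of $(\Omega^p_Y)^{\otimes m}$. Let $P$ be a prime divisor on a normal space which is proper and generically finite over an open subset of $Y$. We denote by $\lambda_P(\sigma)$ the order of the pull-back of $\sigma$ at a general point of $P$, as a meromorphic section of $(\Omega^p(\log P))^{\otimes m}$.

This number does not change when $P$ is replaced by a strict transform, and it is non-negative if the pull-back is holomorphic along $P$. If $P'$ lies over $P$ in a finite cover with ramification index $d$, then
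\begin{equation}\label{eq-ram}
\lambda_{P'}(\sigma)=d\,\lambda_P(\sigma).
\end{equation}
Indeed, at a general point the cover is $(z_1,\dots,z_n)\mapsto(z_1^d,z_2,\dots,z_n)$, which pulls back a logarithmic frame to a logarithmic frame.

Let $\rho\colon W\to Y$ be a projective bimeromorphic morphism with $W$ normal. Let $B$ be the sum of its exceptional prime divisors, and let $\sM\subset\Omega^{[p]}_W(\log B)$ be the saturation of $\sA$. We call $W$ an \emph{admissible model} if $K_W$, $B$ and $\sM$ are $\Q$-Cartier, $W$ is klt and $(W,B)$ is lc. A log resolution is admissible. A non-zero section $\sigma$ of $\sA^{[m]}$ gives a meromorphic section of $\sM^{[m]}$ with no poles outside $B$, and its order along a component $P$ of $B$ is $\lambda_P(\sigma)$.

The first lemma is the covering argument of \cite[Thm.~7.2]{GKKP11} and \cite[Lemma~4.1]{CH24}, with a second cover to deal with the boundary.

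\begin{lemma}\label{lem-cover}
Let $W$ be an admissible model, and let $\sigma$ be a non-zero local section of $\sM^{[m]}$. Then $\lambda_P(\sigma)\geq0$ for every prime divisor $P$ on a resolution of its domain.
\end{lemma}

\begin{proof}
We work near a point in the image of $P$. Choose $r\geq1$ such that $\sM^{[r]}$ has a generator $\tau$ and $rB=\dv(g)$ for a holomorphic function $g$. Since $\sigma^{\otimes r}$ is a holomorphic multiple of $\tau^{\otimes m}$, it suffices to prove $\lambda_P(\tau)\geq0$.

The index-one cover $W_1\to W$ defined by $\tau$ is \'etale in codimension one. Let $B_1$ be the pull-back of $B$. Then $W_1$ is klt and $(W_1,B_1)$ is lc \cite[Prop.~5.20]{KM98}. The pull-back of $\tau$ is $\alpha^{\otimes r}$ for a section $\alpha$ of $\Omega^{[p]}_{W_1}(\log B_1)$.

For $e\geq 1$, let $W_2$ be a component of the normalisation of $\{y^{re}=g\}\subset W_1\times\C$. In codimension one, $W_2\to W_1$ ramifies only over $B_1$, with index $e$. Hence $K_{W_2}$ is the pull-back of $K_{W_1}+(1-\frac1e)B_1$, and $W_2$ is klt by loc.\ cit. The function $y$ vanishes on the preimage of $B_1$, so $y\alpha$ is a reflexive form without poles on $W_2$. By (A) it is holomorphic on every resolution.

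Apply this to a divisor over $P$ in the normalised fibre product. By \eqref{eq-ram} we obtain
$$
\frac{\ord_P(g)}{re}+\frac{\lambda_P(\tau)}{r}\geq0 .
$$
We conclude by letting $e\to\infty$.
\end{proof}

The next lemma restricts where poles can occur. It requires no hypothesis on the singularities of $Y$. Step 1 of its proof is a form of Graf's negativity lemma for bigness \cite{Gra15}.

\begin{lemma}\label{lem-pole}
Let $Y$ be Stein, let $\rho\colon W\to Y$ be an admissible model, and let $0\neq\sigma\in H^0(Y,\sA^{[m]})$. Assume that $\lambda_P(\sigma)<0$ for some component $P$ of $B$. Then there is a component $B_0$ of $B$ such that:
\begin{enumerate}
\item $\lambda_{B_0}(\sigma)<0$ and $\codim_Y\rho(B_0)\leq p+1$;
\item if $\Delta'$ is an effective $\Q$-Cartier $\Q$-divisor not containing $B_0$, then $K_W+B+\Delta'$ is not numerically trivial over $Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
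We use additive notation for $\Q$-line bundles.

\emph{Step 1. Choice of $B_0$.} Write the divisor of $\sigma$, seen as a meromorphic section of $\sM^{[m]}$, in the form $N-G$, with $N$ and $G$ effective and without common components. Then $G\neq0$ is supported on $B$.

Since $Y$ is Stein and $\rho$ is bimeromorphic, the dual of a $\rho$-ample line bundle has a non-zero section. Multiplying it by a non-zero function vanishing on $\rho(B)$, we get an effective Cartier divisor $D$ containing $B$ such that $-D$ is $\rho$-ample. Let $t>0$ be minimal with $tD\geq G$, and let $B_0$ be a component of $G$ that does not appear in $tD-G$. Then
\begin{equation}\label{eq-big}
m\sM\sim_\Q -tD+(N+tD-G),
\end{equation}
where the last term is effective, $\Q$-Cartier, and does not contain $B_0$.

Let $\mu\colon X\to W$ be a projective resolution such that the union $E$ of $\mu^{-1}(B)$ and the exceptional locus of $\mu$ is an snc divisor. Let $L\subset\Omega^p_X(\log E)$ be the saturation of $\sA$. Comparing local generators defines $\mu$-exceptional $\Q$-divisors $Q$ and $R$ with
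$$
L=\mu^\star\sM+Q,\qquad K_X+E=\mu^\star(K_W+B)+R .
$$
By Lemma \ref{lem-cover} we have $Q\geq0$.

Let $E_0$ be the strict transform of $B_0$, and set $Z=\rho(B_0)$ and $d=\dim Z$. Choose a general point $x_0\in E_0$, with image $z\in Z$. Let $F$ be the connected component through $x_0$ of the fibre of $E_0\to Z$. By generic smoothness, $Z$ is smooth at $z$, and $E_0$ and its intersections with the other components of $E$ are smooth over $Z$ near $F$. Thus $F$ is a projective manifold of dimension $f=n-1-d\geq1$, and $E_F=(E-E_0)|_F$ is an snc divisor.

As $x_0$ is general, $\mu$ is an isomorphism near $x_0$, the point $\mu(x_0)$ does not lie on $N+tD-G$, and $L$ is a subbundle at $x_0$. By \eqref{eq-big}, $\mu^\star\sM|_F$ is big. Hence $L|_F$ is big, and the morphism
$$
\iota\colon L|_F\to\Omega^p_X(\log E)|_F
$$
is non-zero.

\emph{Step 2. Proof of (1).} Choose functions $w_1,\dots,w_d$ near $z\in Y$ that restrict to coordinates on $Z$. Their differentials span a trivial subbundle of rank $d$ of $\Omega^1_X(\log E)|_F$. Let $\sV$ be the quotient. The residue along $E_0$ gives an exact sequence
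$$
0\to\Omega^1_F(\log E_F)\to\sV\to\sO_F\to0 .
$$
Choose a maximal subset $J\subset\{1,\dots,d\}$ with $\iota\wedge dw_J\neq0$. The form $\iota\wedge dw_J$ is annihilated by exterior multiplication with each $dw_a$. It is therefore equal to $dw_1\wedge\dots\wedge dw_d\wedge\iota'$ for a non-zero morphism
$$
\iota'\colon L|_F\to\textstyle\bigwedge^k\sV,\qquad k=p+|J|-d\leq p .
$$
Apply (B) to the exact sequence
$$
0\to\Omega^k_F(\log E_F)\to\textstyle\bigwedge^k\sV\to\Omega^{k-1}_F(\log E_F)\to0 .
$$
Either $k=f+1$, or $k=f$ and $\iota'$ takes values in $\Omega^f_F(\log E_F)$. In both cases $\codim_YZ=f+1\leq p+1$.

\emph{Step 3. Proof of (2).} Near a point of $\mu(F)$, write $rB=\dv(g)$ and set
$$
\gamma=dw_J\quad\text{if }k=f+1,\qquad \gamma=dw_J\wedge\frac{dg}{rg}\quad\text{if }k=f .
$$
This is a local section of $\Omega^{[n-p]}_W(\log B)$, and its pull-back is a section of $\Omega^{n-p}_X(\log E)$. Exterior multiplication with $\gamma$ defines local morphisms
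\begin{equation}\label{eq-two}
\sM\to\sO_W(K_W+B),\qquad L\to\sO_X(K_X+E).
\end{equation}
The form $dg/(rg)$ has residue $1$ along $E_0$. By Step 2, the restriction of the second morphism to $F$ is therefore non-zero and independent of $g$. These restrictions glue to a non-zero section $s$ of $(K_X+E-L)|_F$.

The first morphism in \eqref{eq-two} vanishes along an effective divisor $C$, which is $\Q$-Cartier because $\sM$ and $K_W+B$ are. The second one then has divisor $\mu^\star C+R-Q$. Thus, near every point of $F$,
$$
\dv(s)+(Q-R)|_F=\mu^\star C|_F\geq0 .
$$
The left-hand side is a globally defined $\Q$-divisor on $F$ in the class $\mu^\star(K_W+B-\sM)|_F$. Since $\mu^\star\sM|_F$ is big, so is $\mu^\star(K_W+B)|_F$.

Given $\Delta'$, we may choose $x_0$ outside its preimage. Then $\mu^\star(K_W+B+\Delta')|_F$ is big. As $F$ has positive dimension and is contracted to a point of $Y$, this proves (2).
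\end{proof}

\begin{proposition}\label{prop-sections}
In the situation of Theorem \ref{thm-extension}, every local section $\sigma$ of $\sA^{[m]}$ pulls back to a holomorphic section of $L^{\otimes m}$.
\end{proposition}

\begin{proof}
The statement is local on $Y$. Suppose that it fails for some $\sigma$. Lemma \ref{lem-pole}(1), applied to $W=X$, gives a component $E_0$ of $E$ with $\lambda_{E_0}(\sigma)<0$ and $\codim\pi(E_0)\leq p+1$. Shrinking $Y$ around a general point of $\pi(E_0)$, we may assume that there is an lc pair $(Y,\Delta)$.

Let $\rho\colon W\to Y$ be as in (C). After shrinking again, $B$, $\Delta'$ and the divisor of $\sigma$ as a section of $\sM^{[m]}$ are $\Q$-Cartier. Hence $K_W$ and $\sM$ are $\Q$-Cartier. Since $(W,B+\Delta')$ is dlt, the model $W$ is admissible.

The divisor $K_W+B+\Delta'$ is numerically trivial over $Y$, so Lemma \ref{lem-pole}(2) shows that $\sigma\in H^0(W,\sM^{[m]})$. Lemma \ref{lem-cover}, applied on a common resolution of $X$ and $W$, now gives $\lambda_{E_0}(\sigma)\geq0$. This is a contradiction.
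\end{proof}

We pass from sections to metrics in the manner of Demailly's approximation theorem.

\begin{proof}[Proof of Theorem \ref{thm-extension}]
Let $h$ be the metric. We may assume that $Y$ is Stein, and that $X$ is a weakly pseudoconvex K\"ahler manifold carrying a positive line bundle.

Choose a non-zero section $a$ of $\sA^\star$. By (E), the psh function $\log|a|^2_{h^\star}$ extends to $Y$, and hence to $X$. Since $a$ is a meromorphic section of $L^\star$, the weights $\varphi$ of $h$ on $L$ are locally differences of psh functions. Applying Siu's decomposition to $\ddb\log|a|^2_{h^\star}$, we find real numbers $c_i$ such that
$$
\tfrac{1}{2\pi}\ddb\varphi=T+\sum c_i[E_i],
$$
where $T$ is a closed current of order zero with no mass on $E$. It is positive on $X\setminus E$, hence positive. So locally
$$
\varphi=\varphi'+\sum c_i\log|z_i|^2,
$$
where $z_i$ is an equation of $E_i$, and $\varphi'$ is psh with zero generic Lelong number along each $E_i$. We must show that $c_i\geq0$, say for $i=1$.

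Choose a point $x\in E_1$, on no other component of $E$, such that $\nu(\varphi',x)=0$. A sufficiently high power $H$ of a positive line bundle has a metric whose curvature dominates a K\"ahler form, which is smooth outside $x$, and whose weight $\varphi_H$ near $x$ is $n\log|z-x|^2$ plus a smooth function. Fix a non-zero section $b$ of $(K_X\otimes H)^\star$; it exists because $Y$ is Stein and $\pi$ is bimeromorphic. For $m\geq1$, the line bundle
$$
G_m=H\otimes L^{\otimes m}\otimes\sO_X\Big(-\sum\lfloor mc_i\rfloor E_i\Big)
$$
carries the metric with weights
$$
\varphi_H+m\varphi'+\sum(mc_i-\lfloor mc_i\rfloor)\log|z_i|^2 ,
$$
and its curvature dominates a K\"ahler form.

The multiplier ideal of this metric is non-trivial at $x$. By upper semicontinuity of the Lelong numbers of $\varphi'$, the weight has Lelong number less than one at all other points near $x$. So $x$ is an isolated point of the zero set of the multiplier ideal. By (D) there is a section $s\in H^0(X,K_X\otimes G_m)$ with $s(x)\neq0$.

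The product $bs$ is a meromorphic section of $L^{\otimes m}$ which is holomorphic on $X\setminus E$. It therefore comes from a section of $\sA^{[m]}$, and by Proposition \ref{prop-sections} its order along $E_1$ is non-negative:
$$
\lfloor mc_1\rfloor+\ord_{E_1}(b)\geq0 .
$$
As $b$ does not depend on $m$, we obtain $c_1\geq0$.
\end{proof}

It remains to verify \eqref{eq-mass}. This is the only place where $Y$ has to be klt in codimension $p$.

\begin{lemma}\label{lem-mass}
Let $(Y,\omega_Y)$ be a normal compact K\"ahler space which is klt in codimension $p$ and lc in codimension $p+1$. Let $h$ be a semipositive metric on $\sA$, and let $u$ be the twisted form given by the inclusion $\sA\subset\Omega^{[p]}_Y$. Then
$$
\int_{Y_\reg}\{u,u\}\wedge\omega_Y^{n-p}<+\infty .
$$
\end{lemma}

\begin{proof}
Let $w_1,\dots,w_N$ be the coordinates of a local embedding of $Y$. Since $\omega_Y\leq C\sum i\,dw_a\wedge d\bar w_a$, it suffices to show that the measures $\{u\wedge dw_J,u\wedge dw_J\}$ with $|J|=n-p$ have locally finite mass on a log resolution $\pi\colon X\to Y$.

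Take a polydisc in $X$ with $E=\{z_1\cdots z_k=0\}$ and a generator $\ell$ of $L$. By Theorem \ref{thm-extension}, the corresponding weight $\varphi$ is psh on the polydisc. Write
$$
\ell\wedge dw_J=g\,\frac{dz_1\wedge\dots\wedge dz_n}{z_1\cdots z_k}
$$
with $g$ holomorphic. We may assume $g\not\equiv0$. Up to a constant, the measure has density $e^\Phi|z_1\cdots z_k|^{-2}$, where $\Phi=\varphi+\log|g|^2$ is psh. We claim that $\Phi$ has positive generic Lelong number along each $E_i=\{z_i=0\}$.

Suppose first that $\dim\pi(E_i)<n-p$. Then the holomorphic form $dw_J$ pulls back to zero on $E_i$. So it can be written $dz_i\wedge\beta_1+z_i\beta_2$ with $\beta_1,\beta_2$ holomorphic, and is $z_i$ times a logarithmic form. Hence $g$ vanishes along $E_i$.

Suppose now that $\codim\pi(E_i)\leq p$. Near a general point of $\pi(E_i)$ there is a klt pair $(U,\Delta)$; let $\Omega$ be a local generator of $\sO_U(r(K_U+\Delta))$. For a local generator $e$ of $\sA|_{U_\reg}$ we have $(e\wedge dw_J)^{\otimes r}=c\,\Omega$, where $c$ is holomorphic because $\Delta\geq0$. The function
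$$
-\log|e|^2_h+\tfrac1r\log|c|^2
$$
is independent of $e$ and psh on $U_\reg$. By (E) it is locally bounded above on $U$, so our measure is dominated by a multiple of $|\Omega|^{2/r}$. Let $a>-1$ be the discrepancy of $E_i$ with respect to $(U,\Delta)$. Near a general point of $E_i$ we obtain
$$
\Phi\leq(a+1)\log|z_i|^2+C .
$$
This proves the claim.

By Siu's decomposition, $\Phi-\eta\sum_{i\leq k}\log|z_i|^2$ is psh for some $\eta>0$. The density is thus locally bounded by $C|z_1\cdots z_k|^{2\eta-2}$, which is integrable.
\end{proof}

\section{Proof of the main results}

\begin{proof}[Proof of Theorem \ref{thm-main}]
View $u$ as a morphism $\sA\to\Omega^{[p]}_Y$, and let $\sA'$ be the saturation of its image. For local generators $e$ and $e'$ on $Y_\reg$ write $u(e)=ge'$, and let $\varphi$ be the weight of $h$. The weights $\varphi'=\varphi+\log|g|^2$ define a semipositive metric on $\sA'$, and almost everywhere
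$$
\partial(ge')+\partial\varphi\wedge ge'=g\,(\partial e'+\partial\varphi'\wedge e').
$$
To prove $D'_{h^\star}u=0$ we may therefore assume that $\sA$ is saturated.

Let $\pi\colon X\to Y$ be a log resolution, let $\omega_Y$ be a K\"ahler form, and put $\omega=\pi^\star\omega_Y$. As $\pi$ is a composition of blow-ups, there are integers $m_i>0$ such that $-\sum m_iE_i$ is $\pi$-ample. For suitable smooth metrics with $|s_i|\leq1$ and a small $\delta>0$, the form $\omega-\delta\sum m_i\,i\Theta(E_i)$ is K\"ahler. So $\psi=\delta\sum m_i\log|s_i|^2$ is as required in Proposition \ref{prop-stokes}.

By Theorem \ref{thm-extension}, $h$ extends to a semipositive metric on $L\subset\Omega^p_X(\log E)$. By Lemma \ref{lem-mass}, condition \eqref{eq-mass} holds. Hence $D'_{h^\star}u=0$ on $X\setminus E=Y_\reg$.

We return to the original $u$ and write locally $u=\alpha\otimes e^\star$. We have shown that
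$$
d\alpha=-\partial\varphi\wedge\alpha .
$$
Applying $\bar\partial$ in the sense of currents gives $\Theta_h\wedge u=0$. If $\xi$ and $\eta$ are local sections of $S_u$, then $i_{[\xi,\eta]}\alpha=\pm\, i_\xi i_\eta\,d\alpha$ vanishes almost everywhere, hence everywhere. Thus $S_u$ is integrable.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-main}]
The rank of $S_u$ is at most $n-p$, and distributions of rank at most one are integrable. So we may assume $p\leq n-2$. In case (1), $Y$ is then klt in codimension $p+1$. In case (2) we have $p=1$, and $Y$ is smooth in codimension one. In both cases Theorem \ref{thm-main} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-contact}]
Let $n=2k+1$. By Levi's extension theorem for meromorphic functions, the conormal bundle of the contact distribution extends to a saturated subsheaf $\sA\subset\Omega^{[1]}_Y$. The contact condition gives $\sA^{[k+1]}\simeq\sO_Y(K_Y)$. If $K_Y$ were pseudoeffective, so would be $\sA$. The contact distribution would then be integrable by Corollary \ref{cor-main}(2), which is absurd.
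\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-effective}]
We may assume that $\sA$ is saturated. By Proposition \ref{prop-sections}, $L^{\otimes m}$ has a non-zero section. Extract an $m$-th root of it, and resolve a component of the cyclic cover so that the preimage $E'$ of $E$ is snc. We obtain a generically finite morphism $X'\to X$ from a compact K\"ahler manifold, and a non-zero form $\alpha\in H^0(X',\Omega^p_{X'}(\log E'))$. On a dense open set, the kernel of $\alpha$ is the pull-back of $S_u$. Logarithmic forms on compact K\"ahler manifolds are closed \cite{Nog95}, so $S_u$ is integrable.
\end{proof}

\section{Examples}

The first two examples prove Theorem \ref{thm-examples}.

\begin{example}
Let $C$ be a curve of genus at least two with a holomorphic $1$-form $\theta\neq0$, and let $V=C^p$. Let $S$ be obtained from $\PP(\sO_V\oplus K_V)$ by contracting the section with normal bundle $K_V^\star$. Then $S$ is a normal projective variety of dimension $p+1$ with one singular point. Its regular locus is the total space of $K_V$, which carries a tautological $p$-form $\tau$.

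Let $A$ be an abelian variety of dimension $n-p-1\geq1$ with a non-zero $1$-form $dz$. The variety $Y=S\times A$ is smooth in codimension $p$. Consider the reflexive $p$-form
$$
u=\tau+dz\wedge\theta_2\wedge\dots\wedge\theta_p ,
$$
where $\theta_j$ is the pull-back of $\theta$ from the $j$-th factor. At a general point there are coordinates with $\theta_j=dx_j$ and $\tau=t\,dx_1\wedge\dots\wedge dx_p$. Then
$$
u=(t\,dx_1+dz)\wedge dx_2\wedge\dots\wedge dx_p .
$$
The fields $\partial_t$ and $\partial_{x_1}-t\,\partial_z$ belong to $S_u$, but their bracket $-\partial_z$ does not.
\end{example}

\begin{example}
Let $C$ be the smooth projective curve of genus two with equation $\eta^2=\xi^6+1$. Let $\theta=d\xi/\eta$, and let $\jmath$ be the hyperelliptic involution, so that $\jmath^\star\theta=-\theta$. Consider the normal surface
$$
S_0=\{y^2=x^6+t^6w^6\}\subset\PP(1,1,3)_{[x:w:y]}\times\C_t .
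$$
Its only singular point is the origin $o$ of the chart $w=1$, where it is the cone over $(C,K_C)$. The substitution $\xi=x/(tw)$, $\eta=y/(tw)^3$ identifies $\{t\neq0\}$ with $C\times\C^\star$. Gluing $S_0$ to $C\times(\PP^1\setminus\{0\})$ gives a surface $S\to\PP^1$. It is projective, being a double cover of a Hirzebruch surface. In the chart $w=1$ we have
$$
\theta/t=(t\,dx-x\,dt)/y .
$$
So $\theta/t$ has no pole along any curve of $S$, and is a reflexive form.

Let $S'$ be a second copy of $S$, mapped to $\PP^1$ by $1/t$, and put $Y'=S\times_{\PP^1}S'$. This is a normal projective threefold containing $C\times C\times\C^\star$. Over $\PP^1\setminus\{\infty\}$ it is $S_0\times C$, and over $\PP^1\setminus\{0\}$ it is $C\times S_0$. It carries the reflexive form
$$
u'=\frac{\theta_1}{t}+t\,\theta_2,\qquad\text{with}\qquad u'\wedge du'=2\,\theta_1\wedge\frac{dt}t\wedge\theta_2\neq0 .
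$$
The automorphisms
$$
g_1(c_1,c_2,t)=(\jmath c_1,c_2,it),\qquad g_2(c_1,c_2,t)=(c_1,\jmath c_2,-it)
$$
extend to $Y'$ and generate a finite abelian group $\Gamma$. They satisfy $g_1^\star u'=g_2^\star u'=iu'$.

The action of $\Gamma$ is free in codimension one. Indeed, an element multiplying $t$ by $c\neq1$ can only fix points over $t=0$ and $t=\infty$. It also multiplies $x/w$ by $c$, so it fixes no component of the fibre $t=0$ pointwise, and the same holds at infinity. The only other non-trivial element is $(\jmath,\jmath,\mathrm{id})$, whose fixed locus has dimension one.

Let $Y=Y'/\Gamma$, and let $\sA$ be the sheaf on $Y$ of functions $f$ on $Y'$ with $g_1^\star f=g_2^\star f=-if$. It is reflexive of rank one, and $\sA^{[4]}\simeq\sO_Y$. The morphism $f\mapsto fu'$ is a twisted $1$-form $u$ on $Y$ whose kernel is not integrable.

We check that $Y$ has rational singularities. Finite quotients of rational singularities are rational \cite[Prop.~5.13]{KM98}, and $g_1$ acts trivially on the second factor of $S_0\times C$. By symmetry it is thus enough to treat $S_0/\langle g_1\rangle$ at the image of $o$. By Laufer's criterion \cite{Lau72}, we have to show that every $g_1$-invariant holomorphic $2$-form on a punctured neighbourhood of $o$ is square integrable near $o$.

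In the coordinates $(x,t,y)$, the map $g_1$ is multiplication by $i$. The generator $\Omega=dx\wedge dt/y$ of the canonical sheaf satisfies $g_1^\star\Omega=i\Omega$. Since $\Omega=\theta\wedge dt/t^2$, it has a double pole along the unique exceptional curve of the minimal resolution. If $f\Omega$ is invariant, then $g_1^\star f=i^3f$, so $f\in\mathfrak m_o^3$. Hence $f\Omega$ is holomorphic on the resolution, and therefore square integrable.

This settles the case $p=1$, $n=3$. In general, take the product with an abelian variety of dimension $n-3$ and wedge $u$ with $p-1$ linearly independent $1$-forms from this factor.
\end{example}

Finally, Corollary \ref{cor-contact} fails without the hypothesis in codimension two.

\begin{example}
Let $f$ be the equation of a smooth plane quartic, and let
$$
Y=\{f(x_0,x_1,x_2)=f(y_0,y_1,y_2)=0\}\subset\PP^5 .
$$
This is a normal threefold, singular along two curves, and $K_Y=\sO_Y(2)$ is ample. The punctured affine cone over $Y_\reg$ is the product of two copies of $\{f=0\}\setminus\{0\}\subset\C^3$. The sum of the Poincar\'e residues on the two factors is a symplectic form of weight $-1$. Its contraction with the Euler field is a contact form on $Y_\reg$ with values in $\sO_Y(-1)$. So here $\sA=\sO_Y(1)$ is even an ample line bundle.
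\end{example}

\end{document}
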